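\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}

\begin{document}
\title{Subtransitive Sets and $p$-Groups in Euclidean Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karamanlis proved that every simplex embeds into a product of regular polygons, and hence into a finite set with a transitive solvable group of isometries. We determine all sets with the latter property. They are the subsets of arbitrary finite transitive sets, which answers a question of Behague, and they are also the finite subsets of orbits of the rational orthogonal groups. The solvable group can be taken to be a $p$-group for any given prime $p$, with an arbitrarily small increase of the circumradius. We also find the optimal number of polygons in Karamanlis's theorem.
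\end{abstract}

\maketitle

\section{Introduction}

A finite subset $X$ of a Euclidean space is \emph{Ramsey} if, for any number of colors, every coloring of a Euclidean space of large enough dimension has a monochromatic isometric copy of $X$. The notion is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who showed that Ramsey sets are spherical. Frankl and R\"odl \cite{FR} proved that simplices (affinely independent sets) are Ramsey, and \Kriz\ \cite{Kriz} proved the same for finite sets with a transitive solvable group of isometries. Call a finite set \emph{transitive} if its isometry group is transitive. Call it \emph{subtransitive} if it embeds\footnote{All embeddings are isometric, and the dimension of the target is unrestricted.} into a transitive set, and \emph{subsoluble} if it embeds into a finite set with a transitive solvable group of isometries. Leader, Russell and Walters \cite{LRW} conjectured that the Ramsey sets are the subtransitive ones, and showed that some cyclic quadrilaterals are not subtransitive \cite{LRW2}.

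Karamanlis \cite{Kar} connected the theorems of Frankl--R\"odl and \Kriz\ by embedding every simplex into a \emph{regular polygonal torus}, that is, a product of regular polygons. In particular, simplices are subsoluble. Behague \cite{Beh} then proved the subsolubility of isosceles trapezoids, of several families of permutation orbits, and of all regular polytopes except the $120$-cell and the $600$-cell. She asked about these two polytopes, about the set of permutations of five given numbers, and in general whether every transitive set is subsoluble. Further subsoluble sets were found by Ivan, Leader and Walters \cite{ILW}.

Recently P\'alv\"olgyi \cite{Pal2} presented a spherical set that is not Ramsey, and a preprint of OpenAI \cite{OAI} characterized the Ramsey sets by a tensor condition. It follows from the latter that all subtransitive sets are Ramsey, but not conversely. These works do not decide which sets are subtransitive or subsoluble, and this is the problem we address. We write $\rho(X)$ for the circumradius of a spherical set $X$, and $O_d(\Q)$ for the infinite group of $d\times d$ orthogonal matrices with rational entries.

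\begin{defn}
Let $p$ be a prime. A finite set is \emph{$p$-transitive} if some finite $p$-group of isometries acts transitively on it.
\end{defn}

The following is our main theorem.

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $X$ be a finite nonempty subset of a Euclidean space. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ embeds into an orbit of $O_d(\Q)$ on $\R^d$, for some $d$.
\item[(ii)] $X$ is subtransitive.
\item[(iii)] $X$ embeds into a $p$-transitive set.
\item[(iv)] $X$ is spherical and, for every $\varepsilon>0$, it embeds into a $p$-transitive set of circumradius less than $\rho(X)+\varepsilon$.
\end{enumerate}
\end{thm}

Since $p$-groups are solvable, the three questions of Behague mentioned above have positive answers. The implication (ii)$\Rightarrow$(iii) has a short elementary proof, so \Kriz's theorem yields a short proof that subtransitive sets are Ramsey.\footnote{A proof that transitive sets are Ramsey, found by ChatGPT and using elementary group theory, is announced in \cite{Pal2}. We have not seen it, and it may overlap with Subsection \ref{sub:words}.} Moreover, P\'alv\"olgyi \cite{Pal1} showed that if $Y$ has a transitive solvable group of isometries and $\varepsilon>0$, then every coloring, with a given number of colors, of a sphere of radius $\rho(Y)+\varepsilon$ and large enough dimension has a monochromatic copy of $Y$. By (iv), this holds for every subtransitive set. For simplices it is a theorem of Matou\v{s}ek and R\"odl \cite{MR}.

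When the affine dependencies of $X=\{x_i\}_{i=1}^n$ are algebraic, there is an explicit test. Let
\[
V(X)=\{(f(x_1),\dots,f(x_n)) : f \text{ is a real affine function}\}\subseteq\R^n.
\]

\begin{thm}\label{thm:alg}
Suppose that $V=V(X)$ has a basis in $F^n$, where $F\subset\R$ is a number field. For a field embedding $\sigma:F\to\C$, let $V^\sigma$ be the complex span of $\sigma(V\cap F^n)$. Then $X$ satisfies \textup{(i)--(iv)} if and only if $X$ is spherical and, for every $\sigma$ other than the inclusion, $V^\sigma$ is the range of a positive semidefinite Hermitian matrix with constant diagonal.
\end{thm}

For $F=\Q$ the last condition is void. Thus (i)--(iv) hold for every spherical set whose affine dependencies are spanned by rational ones. This covers all spherical sets with rational squared distances, and also all simplices, which are the case $V(X)=\R^n$.

Our last result gives the optimal form of Karamanlis's theorem. It also shows that in Theorem \ref{thm:main} one can neither use tori nor remove $\varepsilon$.

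\begin{thm}\label{thm:tori}
\begin{enumerate}
\item[(a)] For every sufficiently large $m$, a given simplex with $n\geq2$ vertices embeds into a product of at most $\binom n2$ regular $m$-gons. Some simplices with $n$ vertices embed into no product of fewer than $\binom n2$ regular polygons.
\item[(b)] For every $\ell$, some subtransitive subset of $\R^3$ embeds into no finite set with a transitive solvable group of isometries of derived length at most $\ell$.
\item[(c)] For every $R$, some simplex with nine vertices and circumradius at most $1$ embeds into no regular polygonal torus of circumradius at most $R$.
\item[(d)] If $p\nmid n$ and $n\geq 2$, the regular simplex with $n$ vertices embeds into no $p$-transitive set of the same circumradius.
\end{enumerate}
\end{thm}

\section{Notation}

We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$, and $\|\cdot\|$ is the Euclidean norm. A transitive set will be placed so that its centroid is the origin. Its isometries then extend to a finite orthogonal group, and its circumradius is the common norm of its points.

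A \emph{measure} on an abelian group $\Lambda$ is a \emph{finitely supported} function $\eta:\Lambda\to\R$, possibly taking negative values. Its positive and negative parts are $\eta^+$ and $\eta^-$, and $\delta_\lambda$ is the unit mass at $\lambda$. Measures form the group ring $\R[\Lambda]$ under convolution. A homomorphism $\pi:\Lambda\to L$ induces a ring homomorphism $\eta\mapsto\pi\eta$ by pushing forward. Given homomorphisms $\pi_1,\dots,\pi_n:\Lambda\to L$, we call $\eta$ \emph{balanced} if $\pi_1\eta=\dots=\pi_n\eta$. Balanced measures form a subalgebra, which is invariant under the dilations $\lambda\mapsto k\lambda$. For subgroups of $\R^n$, the $\pi_i$ are always the coordinate maps.

A \emph{form on} a finite-dimensional real vector space $W$ will mean a quadratic form $\Sigma$ in the dual variable $\varphi\in W^*$, like a covariance. A linear map $\pi$ pushes it to $(\pi\Sigma)(\varphi)=\Sigma(\varphi\circ\pi)$, and $\Sigma$ is \emph{balanced} if all the $\pi_i\Sigma$ coincide. The \emph{second moment} of a measure on $W$ is the form $M(\eta)(\varphi)=\sum_\lambda\eta(\lambda)\varphi(\lambda)^2$. When $W\subseteq\R^n$ we identify it with the matrix $\sum_\lambda\eta(\lambda)\lambda\lambda^{\mathsf T}$.

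We will use twice the fact that a convex subset of a finite-dimensional space contains every open set lying in its closure.

\section{The proof of Theorem \ref{thm:main}}

The proof has three parts. In the first, we embed each transitive set into a $p$-transitive set of almost the same radius. We merge orbits one pair at a time, in the spirit of \Kriz\ \cite{Kriz}, and we pad with constant coordinates, as Behague \cite{Beh} does. In the second, we express subtransitivity by means of nonnegative balanced measures, and construct such measures from Gaussians. Measures of this kind also underlie the work of Ellenberg and Hardt \cite{EH} on Smyth's conjecture. In the third, we use the same construction to lower the radius.

Signed measures with exact cancellations and a small negative part were constructed in \cite{OAI}. The flatness argument in Lemma \ref{lem:signed}, the use of Gaussians, and the device of inflating a covariance in the kernel of an evaluation map (Proposition \ref{prop:radius}) all appear there. The new point in the second part is that the negative part can be removed altogether (Lemma \ref{lem:good}).

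\subsection{Transitive sets embed into $p$-transitive sets}\label{sub:words}

A \emph{word of height $h$} over a set $A$ is an element of $A^{p^h}$. We regard a word of height $h+1$ as a $p$-tuple of words of height $h$, and define an equivalence $\sim$ recursively. In height $0$ it is equality, and
\[
(u_k)_{k\in\Z_p}\sim(v_k)_{k\in\Z_p}\iff \text{there is $s\in\Z_p$ with $u_k\sim v_{k+s}$ for all $k$}.
\]
The classes are the orbits of the iterated wreath product $P_h=C_p\wr\dots\wr C_p$, a $p$-group permuting the $p^h$ positions. A word of height $h'$ whose letters are words of height $h$ can be read as a word of height $h+h'$. Its class does not change if we permute these letters by an element of $P_{h'}$, or replace them by equivalent words.

A \emph{pattern} is a word over $A\cup\{\xi_1,\dots,\xi_m\}$ in which at least one of the variables $\xi_j$ occurs. For $a\in A^m$, substituting $a_j$ for $\xi_j$ in a pattern $w$ gives a word $w(a)$ over $A$. For $\sigma\in S_m$ we write $a\sigma=(a_{\sigma(j)})_{j\in[m]}$.

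\begin{lem}\label{lem:sym}
For every $m\geq1$ and every finite nonempty set $A$, there is a pattern $w$ such that $w(a\sigma)\sim w(a)$ for all $a\in A^m$ and $\sigma\in S_m$.
\end{lem}

\begin{proof}
We use induction on $m$, for all $A$ simultaneously. For $m=1$ take $w=\xi_1$. Let $m\geq2$, and consider tuples $(y_1,\dots,y_m)$ of patterns of a common height such that
\begin{equation}\label{eq:equiv}
y_j(a\sigma)\sim y_{\sigma(j)}(a)\qquad\text{for all } j,\ a,\ \sigma.
\end{equation}
One example is $y_j=\xi_j$. Choose such a tuple, of height $h$ say, minimizing the number of triples $(a,i,j)$ with $y_i(a)\not\sim y_j(a)$. If this number is zero, then $w=y_1$ works by \eqref{eq:equiv}. Otherwise, again by \eqref{eq:equiv}, there is $b\in A^m$ with $y_1(b)\not\sim y_2(b)$.

Let $\Phi$ be the pattern in $m-1$ variables given by the induction hypothesis for the alphabet $A^{p^h}$. Let $D$ be the list of constant words $y_3(b),\dots,y_m(b)$, and put $P=\Phi(y_1(b),D)$ and $Q=\Phi(y_2(b),D)$. Define patterns over $A$ by
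\[
z_j=\Bigl(\Phi\bigl((y_k)_{k\neq j}\bigr),\ \Phi(y_j,D),\ \underbrace{P,\dots,P}_{p-2}\Bigr).
\]
The class of a value of $\Phi$ depends only on the multiset of the classes of its arguments. Hence $(z_1,\dots,z_m)$ satisfies \eqref{eq:equiv}, and $y_i(a)\sim y_j(a)$ implies $z_i(a)\sim z_j(a)$. In addition,
\[
z_1(b)=(Q,P,P,\dots,P)\sim(P,Q,P,\dots,P)=z_2(b).
\]
This contradicts minimality.
\end{proof}

Next we make the constant letters rare. Let $\Gamma$ be a finite group. A word $c$ of height $h$ over $\Gamma$ and a set $S$ of positions determine words $w(g)$, $g\in\Gamma$, by
\[
w(g)_\omega=gc_\omega\quad(\omega\in S),\qquad w(g)_\omega=c_\omega\quad(\omega\notin S).
\]
We call the family $w$ \emph{stable} if all the words $w(g)$ are equivalent, and we call $|S|/p^h$ its \emph{density}.

\begin{lem}\label{lem:dense}
Every finite group has stable families of density arbitrarily close to $1$.
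\end{lem}

\begin{proof}
Apply Lemma \ref{lem:sym} with $A=\Gamma$ and with variables $\xi_\gamma$, $\gamma\in\Gamma$. Substituting $g\gamma$ for $\xi_\gamma$ gives a stable family $w^0$, with data $(c^0,S^0)$, of some density $\theta>0$.

Let $w$ be any stable family, with data $(c,S)$ and density $s$. For $\gamma\in\Gamma$ and a word $u$, let $\gamma u$ be the letterwise product. Form $w'(g)$ by placing at position $\omega$ of $w^0(g)$ the block
\[
gc^0_\omega\, c\quad\text{if }\omega\in S^0,\qquad\qquad c^0_\omega\, w\bigl((c^0_\omega)^{-1}g\bigr)\quad\text{if }\omega\notin S^0.
\]
The letters of a block of the second kind are $gc_{\omega'}$ for $\omega'\in S$, and $c^0_\omega c_{\omega'}$ otherwise. So $w'$ is a family of the required form, of density $\theta+(1-\theta)s$. Since $w$ is stable and $w(1)=c$, in both cases the block is equivalent to $w^0(g)_\omega\, c$. Since $w^0$ is stable, so is $w'$. Iterating this step proves the lemma.
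\end{proof}

\begin{prop}\label{prop:p}
For every $\varepsilon>0$, every transitive set $Y$ embeds into a $p$-transitive set of circumradius less than $\rho(Y)+\varepsilon$.
\end{prop}

\begin{proof}
Write $Y=\Gamma y$, where $\Gamma$ is a finite orthogonal group and $\|y\|=\rho(Y)$. For a stable family $w$ with data $(c,S)$ and density $s>0$, put
\[
f(g)=|S|^{-1/2}\bigl(w(g)_\omega^{-1}y\bigr)_{\omega}.
\]
The entry at $\omega\in S$ is $|S|^{-1/2}c_\omega^{-1}g^{-1}y$, and the other entries do not depend on $g$. Thus $g^{-1}y\mapsto f(g)$ is a well defined embedding of $Y$. By stability its image lies in one orbit of $P_h$, acting by permutation of the entries. The points of this orbit have norm $\rho(Y)/\sqrt s$, and Lemma \ref{lem:dense} completes the proof.
\end{proof}

\subsection{Balanced measures describe embeddings into transitive sets}

Fix $X=\{x_i\}_{i\in[n]}$, let $V=V(X)$, and consider the convex cone
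\[
\cC=\{M(\mu):\mu\text{ is a nonnegative balanced measure on }V\}.
\]
If $X$ is spherical with circumcenter $o$, put $G_t=(\langle x_i-o,x_j-o\rangle+t)_{i,j}$. This is the Gram matrix of every copy of $X$ on a sphere of radius $\sqrt{\rho(X)^2+t}$ about the origin. For $t>0$ its range is $V$.

\begin{lem}\label{lem:dict}
\begin{enumerate}
\item[(a)] If $X$ is subtransitive, then it is spherical, it embeds into an orbit of some $O_d(\Q)$, and $G_t\in\cC$ for some $t>0$.
\item[(b)] If $X$ is spherical and $G_t\in\cC$, then $X$ embeds into a transitive set of circumradius at most $\sqrt{\rho(X)^2+t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $X$ lies in an orbit of a finite orthogonal group $\Gamma$. The vectors $|\Gamma|^{-1/2}(\gamma x_i)_{\gamma\in\Gamma}$ form a copy of $X$ and are coordinate permutations of one another. Permutation matrices are rational, so the first two claims follow. Write these vectors as the rows of a matrix. Its columns lie in $V$, and their counting measure is balanced, with second moment $G_t$ for some $t\geq0$. Adding $\delta_{\one}$ makes $t$ positive.

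(b) Let $G_t=M(\mu)$. The nonnegative balanced measures supported in $\supp\mu$ form a rational polyhedral cone. Hence $\mu=\sum_sw_s\mu_s$, where $w_s>0$ and the $\mu_s$ are nonnegative, integer valued and balanced. List the points of $\mu_s$, with multiplicity, as the columns of a matrix $A_s$. Its rows are permutations of one another. Now place the matrices $\sqrt{w_s}A_s$ side by side. The rows of the resulting matrix have Gram matrix $G_t$ and lie in one orbit of a product of symmetric groups.
\end{proof}

\subsection{Balanced Gaussians can be replaced by finite measures}

The goal of this subsection is the following.

\begin{prop}\label{prop:lattice}
Let $\Lambda$ and $L$ be free abelian groups of finite rank, and let $\pi_1,\dots,\pi_n:\Lambda\to L$ be homomorphisms with a common right inverse $\iota:L\to\Lambda$. Then every balanced positive definite form $\Sigma$ on $\Lambda\otimes\R$ is the second moment of a nonnegative balanced measure on $\Lambda$.
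\end{prop}

Extend the maps linearly to $W=\Lambda\otimes\R$ and $U=L\otimes\R$, and let $k=\dim W$. Give $W$ and $U$ the inner products in which $\Sigma$ and $\pi_i\Sigma$ are the identity. The adjoints $s_i=\pi_i^*:U\to W$ are then isometric, and
\begin{equation}\label{eq:system}
\pi_is_i=\pi_i\iota=\iota^*s_i=\mathrm{id}_U .
\end{equation}
In particular, $s_i\pi_i$ is the orthogonal projection onto $s_iU$. We refer to such data as a \emph{system}. Note that $\iota\nu$ is balanced for every measure $\nu$ on $L$. Let
\[
\gamma_N(\lambda)=\operatorname{covol}(\Lambda)\,(4\pi N)^{-k/2}e^{-\|\lambda\|^2/4N}.
\]

\begin{lem}\label{lem:signed}
For every positive integer $K$ there are balanced measures $\eta_N$ on $\Lambda$ such that, as $N\to\infty$,
\[
\sum_{\lambda\in\Lambda}(1+\|\lambda\|)^K\,|\eta_N(\lambda)-\gamma_N(\lambda)|=O(N^{-K}).
\]
\end{lem}

\begin{proof}
Write $\widehat\eta(\theta)=\sum_\lambda\eta(\lambda)e^{\mathrm i\langle\lambda,\theta\rangle}$. This is a function on the torus $W/\Lambda^*$, where $\Lambda^*=\{\theta:\langle\Lambda,\theta\rangle\subseteq2\pi\Z\}$. Fix a large integer $J$. We first find a balanced measure whose transform $q$ is real, is positive away from $0$, and satisfies
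\begin{equation}\label{eq:jet}
q(\theta)=\|\theta\|^2+O(\|\theta\|^J).
\end{equation}

The map $\delta_\lambda\mapsto e^{\langle\lambda,z\rangle}$ identifies the completion of $\R[\Lambda]$ at its augmentation ideal with the ring $\R[[z]]$ of formal power series on $W$. The kernel $\mathcal I_i$ of $\pi_i:\R[\Lambda]\to\R[L]$ is generated by the elements $\delta_v-\delta_0$ with $v\in\Lambda\cap\ker\pi_i$. So $\mathcal I_i\R[[z]]$ is generated by the linear forms vanishing on $s_iU$. By \eqref{eq:system}, the polynomial $\|z\|^2-\|\iota^*z\|^2$ vanishes on every $s_iU$. Completion of a Noetherian ring is flat, and flat extension commutes with finite intersections of ideals \cite[Theorems 8.8 and 7.4]{Mat}. Hence this polynomial lies in $(\bigcap_i\mathcal I_i)\R[[z]]$, and it agrees up to order $J$ with an element of $\bigcap_i\mathcal I_i$. Also, $\|\iota^*z\|^2$ agrees up to order $J$ with some $\iota\nu$, where $\nu\in\R[L]$. Both measures are balanced. Negating their sum and symmetrizing under $\lambda\mapsto-\lambda$, we get a real $q$ satisfying \eqref{eq:jet}.

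To make $q$ positive, take bases $B_i$ of $\Lambda\cap\ker\pi_i$ and $B_0$ of $L$, and let
\[
q_0(\theta)=\prod_{i\in[n]}\sum_{v\in B_i}\bigl(1-\cos\langle v,\theta\rangle\bigr)+\sum_{u\in B_0}\bigl(1-\cos\langle\iota u,\theta\rangle\bigr).
\]
This is the transform of a balanced measure. It is nonnegative, and it vanishes only at $0$ because $\Lambda=(\Lambda\cap\ker\pi_i)\oplus\iota L$ for each $i$. Adding a large multiple of $q_0^J$ to $q$ gives what we want.

By Poisson summation, $\widehat{\gamma_N}(\theta)=\sum_{\zeta\in\Lambda^*}e^{-N\|\theta+\zeta\|^2}$. Let $r=K+k+1$. At distance at least $N^{-1/3}$ from $0$, the derivatives of order at most $r$ of both $e^{-Nq}$ and $\widehat{\gamma_N}$ are $O(N^re^{-cN^{1/3}})$ for some $c>0$. At smaller distance, the terms with $\zeta\neq0$ are exponentially small, and \eqref{eq:jet} shows that the derivatives of order at most $r$ of
\[
e^{-Nq}-e^{-N\|\theta\|^2}=e^{-N\|\theta\|^2}\bigl(e^{-N(q-\|\theta\|^2)}-1\bigr)
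\]
are $O(N^{r+1-(J-r)/3})$. For large $J$, therefore, $\|e^{-Nq}-\widehat{\gamma_N}\|_{C^r}=O(N^{-K})$. The series $\sum_j(-Nq)^j/j!$ converges in $C^r$, and its partial sums are transforms of balanced measures. So there is a balanced $\eta_N$ with $\|\widehat{\eta_N}-\widehat{\gamma_N}\|_{C^r}=O(N^{-K})$. Integration by parts gives $|\eta_N(\lambda)-\gamma_N(\lambda)|=O(N^{-K}(1+\|\lambda\|)^{-r})$, and the lemma follows.
\end{proof}

Call $\lambda\in\Lambda$ \emph{good} if it lies in the support of a nonnegative balanced measure. By convolution and dilation, the good points form a subgroup, and this subgroup contains $\iota L$.

\begin{lem}\label{lem:uniform}
If all points are good, then there is $C$ such that every $\lambda\in\Lambda$ has a nonnegative balanced measure $\mu_\lambda$ with $\mu_\lambda(\lambda)\geq1$, of total mass at most $C$, supported in the ball of radius $C\|\lambda\|$ about $0$.
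\end{lem}

\begin{proof}
Take a basis $(b_j)$ of $\Lambda$ and nonnegative balanced measures $\mu_j$ with $\mu_j(b_j)\geq1$. For $\lambda=\sum_jn_jb_j$, let $\mu_\lambda$ be the convolution of the dilates of $\mu_j$ by $n_j$.
\end{proof}

The next lemma is the heart of the argument. We show that negative mass far from the origin can be moved inwards at a polynomial cost, to a region where the Gaussian absorbs it.

\begin{lem}\label{lem:good}
In every system, all points are good.
\end{lem}

\begin{proof}
We use induction on $n$. There is nothing to prove if all the $\pi_i$ coincide, and in particular if $n=1$.

Let $U'$ be the span of the images of the maps $\pi_i-\pi_j$, and let $W'=\pi_i^{-1}U'$, which does not depend on $i$. These subspaces are spanned by lattice points, and $s_iU'$ and $\iota U'$ lie in $W'$. So they carry a system. We have $\Lambda=\iota L+(\Lambda\cap W')$, and $\pi_i-\pi_j$ vanishes on $\iota L$. Thus it suffices to treat this smaller system, and we may assume that $U'=U\neq0$. Equivalently, for $u\neq0$ the vectors $s_1u,\dots,s_nu$ are not all equal.

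Put $m(\lambda)=\max_i\|\pi_i\lambda\|\leq\|\lambda\|$. Say that $\lambda\in\Lambda$ can be \emph{pushed into $Z$ at cost $C$} if there is a balanced measure $\eta\geq\delta_\lambda-\beta$, where $\beta$ is a nonnegative measure on $Z\cap\Lambda$ of total mass at most $C$.

\smallskip
\emph{Step 1. There are $\kappa,c,C>0$ such that, if $t=m(\lambda)$ is large and $\|\lambda\|\leq(1+\kappa)t$, then $\lambda$ can be pushed at cost $C$ into}
\[
Z_t=\{x: m(x)\leq(1-c)t,\ \|x\|\leq Ct\}.
\]

For small $\kappa$, the point $\lambda/t$ is close to the compact set $\{s_iu:i\in[n],\ \|u\|=1\}$. It is therefore enough to fix a point $e=s_iu$ of this set, and to find $c$ and $C$ that work when $t$ is large and $\lambda/t$ is close enough to $e$. Implied constants in this step may depend on $e$.

Partition $[n]$ into classes $I_0,I_1,\dots,I_r$ according to the value of $s_ju$, with $i\in I_0$. Then $r\geq1$. Let $e_a$ be the value on $I_a$, so that $e_0=e$. We have
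\begin{equation}\label{eq:strict}
\pi_le_a=u\quad(l\in I_a),\qquad\|\pi_le_a\|<1\quad(l\notin I_a).
\end{equation}
Indeed, if $\|\pi_le_a\|=1$, then $e_a=s_lu'$ for some $u'$, and applying $\iota^*$ gives $u'=u$.

For a small $\varepsilon\in(0,1/n)$ and $a\in[r]$, put $w_a=\varepsilon(e_a-\iota u)$. For $S\subseteq[r]$ put $w_S=\sum_{a\in S}w_a$. We claim that
\begin{equation}\label{eq:inside}
m(\iota u+w_S)<1\quad(|S|\geq2),\qquad m(e+w_S)<1\quad(S\neq\emptyset).
\end{equation}
By \eqref{eq:strict}, the convex combination $\pi_l(\iota u+w_S)=(1-\varepsilon|S|)u+\varepsilon\sum_{a\in S}\pi_le_a$ has norm less than $1$ as soon as $l\notin I_a$ for some $a\in S$. This gives the first inequality. As $\pi_le=u$ for $l\in I_0$, it also handles these $l$ in the second. For $l\notin I_0$ we use $\|\pi_le\|<1$ and the smallness of $\varepsilon$.

A subspace spanned by lattice points lies within bounded distance of its lattice points. So we can choose $v_a=tw_a+O(1)$ in $\Lambda$ with $\pi_lv_a=0$ for all $l\in I_a$. Likewise we can choose $\lambda_0=te+O(1)$ in $\Lambda$ with $\pi_l\lambda_0$ the same for all $l\in I_0$. By the induction hypothesis, Lemma \ref{lem:uniform} applies to the system with the maps $\pi_l$, $l\in I_0$. With $\mu_{\lambda-\lambda_0}$ taken from that system, let
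\[
\nu=\delta_{\lambda_0}*\mu_{\lambda-\lambda_0},\qquad\nu'=\iota\pi_i\nu .
\]
These measures are nonnegative and have bounded mass. They are supported within $O(\|\lambda-te\|+1)$ of $te$ and of $t\iota u$, respectively. Moreover $\nu(\lambda)\geq1$, the measure $\nu'$ is balanced, and $\pi_l\nu=\pi_l\nu'$ for $l\in I_0$. Set
\[
\eta=\nu'+(\nu-\nu')*\prod_{a\in[r]}(\delta_0-\delta_{v_a})
=\nu+\sum_{S\neq\emptyset}(-1)^{|S|}(\nu-\nu')*\delta_{v_S},
\]
where $v_S=\sum_{a\in S}v_a$. Each $\pi_l$ annihilates one of the factors in the product term, so $\eta$ is balanced. On the right, the terms with a minus sign are $\nu*\delta_{v_S}$ for odd $|S|$, and $\nu'*\delta_{v_S}$ for even $|S|\geq2$. After division by $t$, their supports are close to $e+w_S$ and to $\iota u+w_S$, respectively. By \eqref{eq:inside} they lie in $Z_t$ for suitable $c$ and $C$.

\smallskip
\emph{Step 2. There is $c'>0$ such that, if $\|\lambda\|>(1+\kappa)m(\lambda)$, then $\lambda$ can be pushed at cost $2^n$ into}
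\[
\{x: m(x)\leq m(\lambda)+O(1),\ \|x\|\leq(1-c')\|\lambda\|+O(1)\}.
\]

Choose $v_i=(s_i\pi_i\lambda-\lambda)/n+O(1)$ in $\Lambda\cap\ker\pi_i$. The measure $\delta_\lambda*\prod_i(\delta_0-\delta_{v_i})$ is annihilated by every $\pi_i$. Apart from $\delta_\lambda$, its terms are located at the points
\[
\Bigl(1-\frac{|S|}n\Bigr)\lambda+\frac1n\sum_{i\in S}s_i\pi_i\lambda+O(1),\qquad\emptyset\neq S\subseteq[n].
\]
Since $m(s_i\pi_i\lambda)\leq\|s_i\pi_i\lambda\|\leq m(\lambda)<\|\lambda\|/(1+\kappa)$, we may take $c'=\kappa/(n+n\kappa)$.

\smallskip
\emph{Step 3.} Consider the norm $\|x\|_*=m(x)+\frac c{2C}\|x\|$. By Steps 1 and 2, there are $c''>0$ and a finite set $B\subset\Lambda$ such that every $\lambda\notin B$ can be pushed at bounded cost into $\{x:\|x\|_*\leq(1-c'')\|\lambda\|_*\}$. We may enlarge $B$ to contain any given point. Pushes can be composed: if $\eta\geq\delta_\lambda-\beta$ and $\eta_x\geq\delta_x-\beta_x$ for $x\in\supp\beta$, then
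\[
\eta+\sum_x\beta(x)\eta_x\geq\delta_\lambda-\sum_x\beta(x)\beta_x .
\]
After $O(\log(2+\|\lambda\|))$ rounds we obtain, for every $\lambda\in\Lambda$, a balanced measure
\[
\psi_\lambda\geq\delta_\lambda-C_0(1+\|\lambda\|)^{K_0}1_B,
\]
where $C_0$ and $K_0$ do not depend on $\lambda$. (For $\lambda\in B$ take $\psi_\lambda=0$.) Apply Lemma \ref{lem:signed} with $K>K_0+k/2$. Since $\eta_N^-\leq|\eta_N-\gamma_N|$, we get
\[
\eta_N+\sum_\lambda\eta_N^-(\lambda)\psi_\lambda\geq\eta_N^+-O(N^{-K})1_B .
\]
On $B$, the values of $\eta_N$ are at least a positive constant times $N^{-k/2}$. For large $N$, the left side is thus a nonnegative balanced measure which is positive on $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Take $\eta_N$ from Lemma \ref{lem:signed} with $K=2$, and $\mu_\lambda$ from Lemmas \ref{lem:uniform} and \ref{lem:good}. The measure $\eta_N+\sum_\lambda\eta_N^-(\lambda)\mu_\lambda$ is nonnegative and balanced. Its second moment differs by $O(N^{-2})$ from that of $\gamma_N$, which is $2N\Sigma+o(N)$ by Riemann sums. So every balanced positive definite form lies in the closure of the convex cone of second moments of nonnegative balanced measures. This cone lies in the linear space of balanced forms, in which the positive definite ones form an open set. Hence it contains all of them.
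\end{proof}

\subsection{Finite subsets of rational orbits are subtransitive}

\begin{prop}\label{prop:orbit}
Let $X=\{x_i\}_{i\in[n]}$, where $x_i=O_iy$ with $O_i\in O_d(\Q)$ and $y\in\R^d$. Then $X$ is subtransitive.
\end{prop}

\begin{proof}
Let $D$ be a common denominator of the entries of the $O_i$. Take
\[
\Lambda=(D\Z)^d\times\Z^d,\qquad L=\Z^d,\qquad\pi_i(\xi,b)=O_i^{\mathsf T}\xi+b,\qquad\iota b=(0,b).
\]
Each $\pi_i$ pushes the identity form on $\R^{2d}$ to twice the identity form on $\R^d$. By Proposition \ref{prop:lattice}, some nonnegative balanced measure on $\Lambda$ has the identity as its second moment. Push it to $V(X)$ by
\[
(\xi,b)\mapsto\bigl(\langle\pi_i(\xi,b),y\rangle\bigr)_i=\bigl(\langle\xi,x_i\rangle+\langle b,y\rangle\bigr)_i .
\]
The image is balanced, and its second moment $(\langle x_i,x_j\rangle+\|y\|^2)_{i,j}$ is of the form $G_t$. Lemma \ref{lem:dict}(b) now applies.
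\end{proof}

\subsection{Subtransitive sets embed with almost no loss of radius}

\begin{prop}\label{prop:radius}
If $X$ is subtransitive, then $G_t\in\cC$ for every $t>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dict}(a), $M(\mu)=G_{t_0}$ for some $t_0>0$ and some nonnegative balanced $\mu$. As $M(\delta_\one)=\one\one^{\mathsf T}$, every $G_t$ lies in the linear span of $\cC$. All matrices in this span have range in $V$, and $G_t$ has range exactly $V$. So the matrices of the span near $G_t$ are positive semidefinite. It therefore suffices to show that every positive semidefinite $G\neq0$ in the span lies in the closure of $\cC$. Write $G=M(\eta)$, with $\eta$ a balanced signed measure on $V$.

The support of $\mu$ contains a basis $\lambda^1,\dots,\lambda^k$ of $V$. Convolving real dilates of $\mu$, we see that each point of $V$ is in the support of a nonnegative balanced measure. Let $\tau=(\tau_1,\dots,\tau_r)$ be a $\Z$-basis of the additive group generated by the coefficients of the points of $\supp\eta$ with respect to $\lambda^1,\dots,\lambda^k$. Choose a nonnegative balanced $\mu'$ whose support contains $\supp\eta$ and all the points $\tau_a\lambda$ with $\lambda\in\supp\mu$. Adding point masses, we may assume that $u\one\in\supp\mu'$ whenever $u$ is a coordinate of a point of $\supp\mu'$. Let $\Lambda\subset V$ be the group generated by $\supp\mu'$, and $L\subset\R$ the group generated by these coordinates. The coordinate maps $\Lambda\to L$ have the common right inverse $u\mapsto u\one$.

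The space $W=\Lambda\otimes_\Z\R$ may have larger dimension than $V$. Let $E:W\to V$ be the linear map extending the inclusion of $\Lambda$, and let $\widetilde M$ denote second moments computed in $W$, so that $E\widetilde M=M$. For $\alpha\in\R^r$ and $\lambda\in\supp\mu$, put
\[
[\alpha,\lambda]=\sum_a(\tau_a\lambda)\otimes\alpha_a\in W .
\]
Then $E[\alpha,\lambda]=\langle\alpha,\tau\rangle\lambda$, and $\pi_i[\alpha,\lambda]$ depends only on $\alpha$ and the number $\lambda_i$. Let $\alpha$ run over a basis of $\tau^\perp$, and define
\[
\Sigma_0(\varphi)=\sum_\alpha\sum_\lambda\mu(\lambda)\,\varphi([\alpha,\lambda])^2 .
\]
This form is positive semidefinite and balanced, and $E\Sigma_0=0$.

Suppose that $\Sigma_0(\varphi)=0$. Then there is $\psi\in V^*$ with $\varphi([\alpha,\lambda^j])=\langle\alpha,\tau\rangle\psi(\lambda^j)$ for all $\alpha\in\R^r$ and all $j$. By the choice of $\tau$, each point of $\supp\eta$ has the form $\sum_j[\alpha^j,\lambda^j]$ in $W$. Hence $\varphi=\psi\circ E$ on $\supp\eta$, and $\widetilde M(\eta)(\varphi)=G(\psi)\geq0$.

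Now fix $\delta>0$. Since $\widetilde M(\mu')$ is positive definite, the form $\widetilde M(\eta)+\delta\widetilde M(\mu')$ is positive at every nonzero $\varphi$ with $\Sigma_0(\varphi)=0$. By compactness of the unit sphere, the balanced form
\[
\widetilde M(\eta)+\delta\widetilde M(\mu')+A\Sigma_0
\]
is positive definite for large $A$. Applying Proposition \ref{prop:lattice} and then $E$, we obtain $G+\delta M(\mu')\in\cC$. It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:orbit} and Lemma \ref{lem:dict}(a) show that (i) and (ii) are equivalent. If (ii) holds, then by Proposition \ref{prop:radius} and Lemma \ref{lem:dict}(b), $X$ embeds into a transitive set of circumradius less than $\rho(X)+\varepsilon/2$. Proposition \ref{prop:p} then gives (iv). The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are trivial.
\end{proof}

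\section{The proofs of Theorems \ref{thm:alg} and \ref{thm:tori}}

\subsection{Algebraic sets are tested by their conjugates}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
If $X$ is subtransitive, then it is spherical, and Lemma \ref{lem:dict}(a) gives a nonnegative balanced measure $\mu$ whose support spans $V$. Extend $\sigma$ to a field automorphism of $\C$. The vectors $\sigma(\lambda)$, $\lambda\in\supp\mu$, span $V^\sigma$. So $\sum_\lambda\mu(\lambda)\sigma(\lambda)\sigma(\lambda)^*$ has range $V^\sigma$, and its diagonal is constant because $\mu$ is balanced.

Conversely, let $H_\sigma$ be matrices as in the statement. Let $L$ be the ring of integers of $F$, and let $\Lambda=V\cap L^n$ and $\iota u=u\one$. The map $\lambda\mapsto(\sigma\lambda)_\sigma$ identifies $\Lambda\otimes\R$ with a direct sum. It has a summand $V^\sigma\cap\R^n$ for each real $\sigma$, and a summand $V^\sigma$ for one $\sigma$ from each conjugate pair of non-real embeddings. Take independent centered Gaussian vectors in the summands, as follows. For the inclusion use the covariance $G_1$, and for any other real $\sigma$ use $\operatorname{Re}H_\sigma$. For non-real $\sigma$ use the circularly symmetric complex Gaussian with covariance $H_\sigma$.

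The resulting Gaussian on $\Lambda\otimes\R$ is nondegenerate. Since the diagonals are constant, its image under $\pi_i$ does not depend on $i$. By Proposition \ref{prop:lattice}, its covariance is the second moment of a nonnegative balanced measure on $\Lambda$. Projecting onto the summand $V$ gives $G_1\in\cC$, and Lemma \ref{lem:dict}(b) applies.
\end{proof}

\subsection{Simplices need $\binom n2$ polygons}

As in \cite{Kar}, the starting point is that large polygons approximate a line.

\begin{proof}[Proof of Theorem \ref{thm:tori}\textup{(a)}]
To an $n$-tuple of points assign the vector of its $\binom n2$ squared distances. These vectors form a convex cone $\mathcal D$, generated by the tuples on a line. Passing to the Gram matrix of the vectors $x_i-x_n$ identifies $\mathcal D$ with the positive semidefinite cone, so simplices correspond to interior points. Let $\mathcal D_m\subseteq\mathcal D$ be the convex cone generated by tuples of vertices of regular $m$-gons.

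A regular $m$-gon of circumradius $\sqrt m$ has side length and curvature tending to $0$ as $m\to\infty$. Hence each generator of $\mathcal D$, and so each point of $\mathcal D$, is the limit of a sequence whose $m$th term is in $\mathcal D_m$. An interior point of $\mathcal D$ is interior to the convex hull of finitely many points of $\mathcal D$, and it stays in the hull when these are moved slightly. Thus it lies in $\mathcal D_m$ for all large $m$. By Carath\'eodory's theorem for cones, it is a sum of at most $\binom n2$ generators of $\mathcal D_m$. This is an embedding into a product of at most $\binom n2$ regular $m$-gons.

In a product of $k$ regular polygons, all squared distances are linear combinations, with algebraic coefficients, of the $k$ squared radii. The interior of $\mathcal D$ contains a point whose coordinates are linearly independent over the algebraic numbers. The corresponding simplex requires $k\geq\binom n2$.
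\end{proof}

\subsection{Tori cannot replace $p$-groups, and $\varepsilon$ cannot be removed}

Let $S^2$ be the unit sphere of $\R^3$. The restrictions to $S^2$ of the complex polynomials of degree at most $D\geq1$ form a space of dimension $(D+1)^2$. Rational points are dense in $S^2$, so there is a set $X_D$ of $(D+1)^2$ rational points of $S^2$ on which no nonzero function of this space vanishes identically. Any two points of $X_D$ are exchanged by a rational reflection, so $X_D$ is subtransitive by Theorem \ref{thm:main}. An embedding of $X_D$ extends to an affine isometry of $\R^3$, whose restriction to $S^2$ is a nonconstant polynomial map of degree $1$.

\begin{lem}\label{lem:modulus}
A complex polynomial of constant modulus on $S^2$ is constant on $S^2$.
\end{lem}

\begin{proof}
Assume that the modulus is not zero. On a great circle the function is a trigonometric polynomial of constant modulus, hence of the form $ce^{\mathrm ik\theta}$. The winding number $k$ is zero because the circle is contractible in $S^2$.
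\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}\textup{(b)--(d)}]
(b) Let $X=X_{2^\ell}$. We prove the following by induction on $j\leq\ell$. Suppose that a finite solvable group $\Gamma$ of derived length at most $j$ acts unitarily on a finite-dimensional space $H$. If $f:S^2\to H$ is a polynomial map of degree at most $2^{\ell-j}$ and $f(X)$ lies in one orbit, then $f$ is constant. The case $j=\ell$ gives (b).

If $\Gamma$ is trivial, then $f$ is constant on $X$ and hence on $S^2$. Otherwise let $A$ be the last nontrivial term of the derived series, an abelian normal subgroup. Decompose $v\in H$ as $\sum_\chi v_\chi$ according to the characters of $A$, and put $\Psi(v)=\sum_\chi v_\chi v_\chi^*\in\operatorname{End}(H)$. The map $\Psi$ is quadratic and is equivariant for the conjugation action of $\Gamma$. Its values lie in the subspace fixed by $A$, on which $\Gamma/A$ acts unitarily. By induction, $\Psi\circ f$ is constant. In an orthonormal eigenbasis of $A$, the diagonal entries of $\Psi(v)$ are the squared moduli of the coordinates of $v$. So $f$ is constant by Lemma \ref{lem:modulus}.

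(c) The set $X_2=\{x_i\}_{i\in[9]}$ embeds into no product of circles. Indeed, each complex coordinate of such an embedding would have constant modulus on $X_2$, hence on $S^2$, and so would be constant. Let $(e_i)$ be the standard basis of $\R^9$. For $0<\delta<1$, the points $(\sqrt{1-\delta^2}\,x_i,\delta e_i)$ form a simplex of circumradius at most $1$. Suppose that all these simplices embed into tori of circumradius at most $R$. The Gram matrices of the copies, taken about the centers of the tori, lie in the compact set
\[
\operatorname{conv}\bigl\{\bigl(r^2\cos(\theta_i-\theta_j)\bigr)_{i,j}:0\leq r\leq R,\ \theta\in\R^9\bigr\}.
\]
A limit point as $\delta\to0$ is the Gram matrix of a copy of $X_2$ in a product of circles, a contradiction.

(d) Suppose that the simplex is $\{g_iy\}_{i\in[n]}\subseteq\Gamma y$, where $\Gamma$ is an orthogonal $p$-group and $\|y\|$ equals the circumradius of the simplex. Its center is then the origin, so $\sum_ig_iy=0$. The element $\sum_ig_i$ has augmentation $n$, and is therefore a unit of the local ring $\mathbb F_p[\Gamma]$. Its determinant in the regular representation is thus a nonzero integer, so it is also a unit of $\R[\Gamma]$. This forces $y=0$, a contradiction.
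\end{proof}

\end{document}
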